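# Dark matter at the LHC: sharp unitarity limits on SU(2)-violating operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter contact operators that couple unequally to $u_L$ and $d_L$ produce longitudinal $W$ bosons at a rate that grows with energy. We determine how far a gauge invariant completion can reduce this rate, allowing arbitrary Higgs dependence and any given number of derivatives. The minimal mono-$W$ cross section is found in closed form at every derivative order. Tree-level unitarity of quark annihilation then bounds the coupling difference by a multiple of $v^2/s^2$, with a constant that is optimal at high energy. It also places the longitudinal mono-$W$ cross section under a ceiling that falls as $1/s^2$.

## *Introduction.*

If dark matter (DM) is a weakly interacting massive particle $\chi$, the LHC may produce it in pairs recoiling against a visible particle. Such searches are often interpreted with effective field theory (EFT) operators [1]. The mono-$W$ channel is of special interest because it is sensitive to the ratio $\xi$ in [2]

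$$
\frac{1}{\Lambda^2}(\bar\chi\gamma^\mu\chi)(\bar u\gamma_\mu u+\xi\,\bar d\gamma_\mu d).\tag{1}
$$

Bell, Cai, Dent, Leane and Weiler [3] showed that the large rate for $\xi\neq1$ comes from longitudinal $W$ bosons and eventually violates unitarity. By counting Higgs insertions, they argued that the coupling difference should be of order $v^2/\Lambda^4$, where $v=246$ GeV. Later work examined specific models [4,5], discussed the dimension-8 completion [6], and derived a unitarity limit for an on-shell $Z'$ [5]. These results leave open how large the difference can be in general, because Eq. (1) has infinitely many gauge invariant completions.

The strongest general tools come from Higgs physics. Multi-boson amplitudes give unitarity bounds [7,8] that survive an arbitrary dependence on the Higgs field, and Ref. [9] showed that these enforce the usual power counting when the cutoff is high. That analysis sets higher-derivative couplings to zero, on the grounds that they only make amplitudes grow faster. Partial-wave methods [10–12] can treat derivative operators and correlated coefficients, but have been applied to finite lists of operators.

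Here we allow both freedoms at once. At a given energy, derivative terms can cancel against the leading operator, and we compute exactly how effective this cancellation can be. We use the description of massless phase space as a homogeneous space of $U(N)$ [13], together with the reproducing kernel argument familiar from spherical harmonics [14]. The use of multi-boson states to constrain the Higgs dependence follows Refs. [8,9].

## *EFT Operators and Their Completions.*

We take $\chi$ to be a Dirac singlet and consider one quark generation. We work at tree level and use the equivalence theorem. We send $m_\chi$ and the Standard Model gauge, Yukawa and Higgs self-couplings to zero at fixed $v$, and all statements below refer to this limit. The Higgs doublet is then a free field,

$$
\Phi=\frac{v}{\sqrt2}\begin{pmatrix}\bar z\\ 1+w\end{pmatrix},\qquad
\rho\equiv\frac{2\Phi^\dagger\Phi}{v^2}-1=w+\bar w+w\bar w+z\bar z .\tag{2}
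$$

Here $z$ creates $W_L^+$, and $w=(h+i\pi^0)/v$ with $\pi^0$ representing $Z_L$.

A *completion of order $L$* is any gauge invariant sum of contact operators containing a DM bilinear, a quark bilinear, any number of Higgs fields, and at most $2(L-1)$ derivatives. The coefficients may be arbitrary power series in $\rho$, so linear and nonlinear realizations of $SU(2)_L$ are both included. A unitary gauge $W$ or $Z$ field counts as one derivative.

We keep the fermion chiralities of the operator being completed, which makes the number of derivatives even. Other chiralities lead to different states and can only add to the cross sections.

Two facts will be used repeatedly. First, the amplitudes for $q\bar q\to\chi\bar\chi+n$ bosons are polynomials in the spinors. At zero boson momenta they are the Taylor coefficients of the $2\to2$ amplitude in a constant background $\Phi$.

Second, unitarity limits the inelastic cross section in partial wave $J$ to $4\pi(2J+1)/s$. One of the 36 spin and color states contributes to each channel below, so the averaged cross sections obey

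$$
\sigma^J\le\frac{(2J+1)\pi}{9s}.\tag{3}
$$

We measure the energy by $x=s/(8\pi^2v^2)\simeq(\sqrt s/2.19\ \text{TeV})^2$. The results for the two operators considered in Ref. [3] are stated next and proved in the following two sections.

**Scalar operator:** Let $c_S(s)$ be the coefficient of $(\bar\chi\chi)(\bar dd)$ that reproduces the $J=0$ amplitude at energy $\sqrt s$. If the two DM helicities differ, take the root mean square. Every completion of order $L$ has

$$
\sigma^{J=0}(d_R\bar u\to\chi\bar\chi W_L^-)\ge\frac{|c_S|^2\,s\,x}{48\pi L(L+1)^2(L+2)},\tag{4}
$$

and so Eq. (3) requires

$$
|c_S|\le 8\pi^2(L+1)\sqrt{\tfrac23L(L+2)}\;\frac{v}{s^{3/2}}.\tag{5}
$$

For this initial state, both inequalities are optimal at every energy.

**Vector operator:** For each DM chirality, let $c_q(s)$ be the coefficient of $(\bar\chi\gamma^\mu\chi)(\bar q_L\gamma_\mu q_L)$ that reproduces the $J=1$ amplitude at energy $\sqrt s$. Put $\Delta=c_d-c_u$, and let $|\Delta|^2$ include the sum over the two chiralities. Equation (1) has $|\Delta|^2=2(1-\xi)^2/\Lambda^4$. Define

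$$
\sigma_0=\frac{|\Delta|^2s}{144\pi},\qquad
\omega_n=\frac{x^n}{n!\,(n+1)!\,K_n},\qquad
\theta=\frac{2\omega_2+7\omega_3}{4\omega_2+7\omega_3},\tag{6}
$$

$$
K_n=\frac{(L+2n+1)(3L+2n+3)}{3(L+1)^2(n+1)^2}\binom{L+n}{n}^2\binom{L+n-1}{n}^2 .\tag{7}
$$

The quantity $\sigma_0$ is the $2\to2$ cross section for coefficient $\Delta$, and $\tfrac12<\theta<1$. The first values of $K_n$ are:

| Derivatives | $L$ | $K_1$ | $K_2$ | $K_3$ |
|---|---|---|---|---|
| 0 | 1 | 8/3 | 5 | 8 |
| 2 | 2 | 55/3 | 364/3 | 500 |

Let $\sigma_n$ be the $J=1$ cross section for $u\bar d\to\chi\bar\chi+n$ bosons. Our main result is that every completion of order $L$ satisfies

$$
\sigma_1\ge\sigma_0\,\omega_1,\qquad \sigma_2+\sigma_3\ge\sigma_0\,\theta\,\omega_2 .\tag{8}
$$

Unitarity therefore requires

$$
|\Delta|^2s^2(\omega_1+\theta\omega_2)\le48\pi^2,
\qquad\text{and in particular}\qquad
|\Delta|\le192\pi^3\sqrt{\frac{K_2}{\theta}}\;\frac{v^2}{s^2}.\tag{9}
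$$

The mono-$W$ inequality in Eq. (8) is attained at every energy. The last bound in Eq. (9) is attained asymptotically as $x\to\infty$, where $\theta\to1$.

## *Phase Space and the Soft Limit.*

Gauge invariance fixes amplitudes only where the bosons are soft, while unitarity limits their integrals over phase space. We need the best inequality between the two.

Consider a final state of $\chi\bar\chi$ and $n$ labelled bosons, and put $N=n+2$. In the center-of-mass frame, collect the final spinors in the $N\times2$ matrix $X_{i\alpha}=\lambda_{i\alpha}/s^{1/4}$. Momentum conservation reads $X^\dagger X=1$. The phase space measure is the $U(N)$-invariant measure on this manifold [13], with volume

$$
\Omega_N=\Omega_2\,\frac{(s/16\pi^2)^n}{n!\,(n+1)!}.\tag{10}
$$

For the vector operator, the three spin components of the $J=1$ amplitude form a traceless $2\times2$ matrix $A(X)$. The cross section is proportional to $\Omega_N\|A\|^2$, where $\|A\|^2$ is the phase space average of $|A|^2=\mathrm{tr}A^\dagger A$. Let $X_0$ be a point where all $n$ bosons have zero momentum. We shall show that

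$$
\|A\|^2\ge\frac{|A(X_0)|^2}{K_n},\tag{11}
$$

and that a local operator of order $L$ gives equality.

*Form of the amplitude.* The full amplitude is a sum of products of at most $L$ angle brackets and $L$ square brackets. It has the little group weights of $\lambda_1\tilde\lambda_2$ in the incoming spinors.

Let $U(2)$ act on the incoming labels $1,2$. This preserves the total momentum $P$. At fixed $P$ the incoming spinors form a copy of $U(2)$, on which rotations act from the opposite side. The spin under the label group therefore equals $J$, and projecting onto $J=1$ preserves the polynomial degrees.

By the first fundamental theorem for $GL(2)$, all invariants of vectors and covectors are polynomials in their contractions [15]. Here the contractions are the components of $P$. The projected amplitude is thus $\lambda_1^\alpha\tilde\lambda_2^{\dot\alpha}V_{\alpha\dot\alpha}$, where the Lorentz vector $V$ depends on the incoming spinors only through $P$.

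Substitute $P=\sum_i\lambda_i\tilde\lambda_i$, summed over final particles, and multiply lower-order terms by powers of $P^2/s=1$. Then $V$ has degree $2L-1$ in the final $\lambda$'s and the same degree in the $\tilde\lambda$'s. Conversely, any such $V$ with the correct helicities comes from a local operator with $2(L-1)$ derivatives. The incoming spinors are orthogonal in the center-of-mass frame, so only the traceless part $A$ of $V$ contributes.

*Counting.* Let $\mathcal H$ be the space of all these functions $A$. We leave the helicities unrestricted, so that $U(N)$ acts on $\mathcal H$.

Under $GL(N)\times GL(2)$, polynomials of degree $m$ in the $\lambda_i$ decompose as the sum of $(a,b)\otimes(a,b)$ over $a\ge b\ge0$ with $a+b=m$ [15]. The second factor has Lorentz spin $(a-b)/2$, and the first has dimension

$$
D(a,b)=\frac{a-b+1}{a+1}\binom{a+N-1}{N-1}\binom{b+N-2}{N-2}.\tag{12}
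$$

The vectors $V$ therefore span a space of dimension $D(L,L-1)^2$.

If $A=0$, covariance and homogeneity make $V$ parallel to $P$ for all momenta. The components of $P$ are distinct irreducible polynomials, so $V=\varphi P$ with $\varphi$ a polynomial scalar. These scalars span a space of dimension $D(L-1,L-1)^2$. Hence

$$
\dim\mathcal H=D(L,L-1)^2-D(L-1,L-1)^2=3K_n .\tag{13}
$$

The last equality follows from

$$
D(L-1,L-1)=\frac{1}{n+1}\binom{L+n}{n}\binom{L+n-1}{n},\qquad
\frac{D(L,L-1)}{D(L-1,L-1)}=\frac{2(L+n+1)}{L+1}.
$$

*The inequality.* Let $E_X:\mathcal H\to\mathbb C^3$ denote evaluation at $X$. The $3\times3$ matrix $E_XE_X^\dagger$ is independent of $X$, because $U(N)$ acts unitarily on $\mathcal H$ and transitively on phase space. It then commutes with rotations, and by Schur's lemma it is a multiple of the identity.

Its trace is $\sum_k|e_k(X)|^2$ for an orthonormal basis $e_k$, and this averages to $\dim\mathcal H$. Thus $E_XE_X^\dagger=K_n\mathbb 1$, which proves Eq. (11). For a prescribed soft value $a$, equality holds only for $A=E_{X_0}^\dagger a/K_n$.

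*The minimizer is physical.* Take $a$ to be a real multiple of the soft value of the derivative-free amplitude. Three operations preserve $\mathcal H$, the norm and this soft value:

- little group rotations, compensated by the physical helicity phases;
- permutations of the bosons;
- Hermitian conjugation combined with $\chi\leftrightarrow\bar\chi$.

The minimizer is unique, so it is invariant under all three. Averaging its polynomial representative gives a $V$ with the same invariances, which we call $V_n$. It has the correct helicities, is Bose symmetric, and defines a Hermitian interaction.

*Scalar case.* The $J=0$ projection is $\langle12\rangle$ times a Lorentz scalar in the final spinors, up to parity. This scalar has degrees $(2L,2L-2)$ or $(2L-2,2L)$, according to the DM helicities. Evaluation now maps into $\mathbb C$, so Eq. (11) holds with $K_n$ replaced by the full dimension $D(L,L)D(L-1,L-1)$. For $n=1$ this is $L(L+1)^2(L+2)/4$.

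## *Mono-W and Unitarity.*

In a constant background, the scalar operator takes the form $\bar Q_L\Phi\,d_R$ times a function of $\rho$. The soft amplitude for one charged Goldstone boson is therefore $\sqrt2/v$ times the $2\to2$ amplitude, whatever that function is.

The $2\to2$ cross section for one quark helicity configuration is $|c_S|^2s/96\pi$. Equation (10) and the scalar form of Eq. (11) then give Eq. (4). An operator linear in $\Phi$, with the minimizing form factor, attains the bound and produces no other final state from $d_R\bar u$. This proves the scalar results.

For the vector operator, fix one DM chirality. In a constant background the $J=1$ amplitude is a matrix $C(\Phi)$ in the doublet indices. It is covariant under $SU(2)_L\times U(1)_Y$ and commutes with the $U(1)$ that leaves $\Phi$ fixed. It is therefore a combination of $\mathbb 1$ and $\Phi\Phi^\dagger$ with $\rho$-dependent coefficients.

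If $\Delta=0$ there is nothing to prove. Otherwise the entry that governs $u\bar d$ annihilation is

$$
C_{du}=\Delta\,z(1+w)\,(1+g_1\rho+g_2\rho^2+\cdots),\tag{14}
$$

with arbitrary $g_k$. Expanding $C_{du}/\Delta$ by degree in the fields gives

$$
\begin{aligned}
n=1:&\quad z,\\
n=2:&\quad z\,[(1+g_1)w+g_1\bar w],\\
n=3:&\quad z\,[(g_1+g_2)(w^2+2w\bar w)+g_2\bar w^2+g_1z\bar z].
\end{aligned}\tag{15}
$$

Distinct monomials create orthogonal states. Including the identical particle factor, a term $f\,z^a\bar z^bw^c\bar w^d$ contributes with weight $a!\,b!\,c!\,d!\,|f|^2$. Each boson also brings a factor $2/v^2$ from Eq. (2). Applying Eqs. (10) and (11) to each final state yields

$$
\begin{aligned}
\sigma_1&\ge\sigma_0\omega_1,\\
\sigma_2&\ge\sigma_0\omega_2\left(|1+g_1|^2+|g_1|^2\right),\\
\sigma_3&\ge\sigma_0\omega_3\left(6|g_1+g_2|^2+2|g_2|^2+2|g_1|^2\right)\ge\tfrac72\sigma_0\omega_3|g_1|^2 .
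\end{aligned}\tag{16}
$$

The minimum over $g_1$ of $\omega_2|1+g_1|^2+(\omega_2+\tfrac72\omega_3)|g_1|^2$ is $\theta\omega_2$. Adding the two DM chiralities proves Eq. (8), and Eq. (3) then gives Eq. (9).

There are two checks at $L=1$, where $\omega_1=3x/16$ and $\omega_2=x^2/60$. For Eq. (1) we obtain

$$
\sigma_1=\frac{(1-\xi)^2s^2}{3072\pi^3v^2\Lambda^4},\tag{17}
$$

which equals the integral of the $q_\alpha q_\beta/m_W^2$ term of Ref. [3] for $s\gg m_W^2$. The two weights also reproduce the $J=1$ phase space integrals in Eqs. (4.16) and (4.26) of Ref. [11].

**Optimality:** Consider

$$
(\bar\chi\gamma^\mu\chi)(\bar Q_L\gamma_\mu\tau^aQ_L)(\Phi^\dagger\tau^a\Phi),\tag{18}
$$

with derivatives inserted so as to produce a chosen vector $V$. This operator is purely $J=1$ and emits at most two bosons. At fixed $L$ and fixed shape of $V$, dimensional analysis gives $\sigma_2/\sigma_1\propto x$.

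First choose $V=V_1(k)+V_1(k')-V_1(0)$, where $k$ and $k'$ are the Higgs momenta. Setting $k'=0$ leaves $V_1(k)$, so $\sigma_1=\sigma_0\omega_1$ exactly. The sum of the bounds in Eq. (8) is also saturated as $x\to0$.

Next choose $V=V_2$. Then $\sigma_2=\sigma_0\omega_2$, and the total cross section is $\sigma_0\omega_2[1+O(1/x)]$. By $SU(2)_L$ symmetry the neutral isotriplet initial state has the same leading term, and the isosinglet does not couple. Since $V_2$ is homogeneous, $s\sigma$ increases with $s$, so unitarity at one energy implies it at all lower energies. The high-energy constant in Eq. (9) is thus optimal for quark annihilation.

For $L=1$ the bound is close to optimal at all energies. Equation (18) without derivatives has the total $u\bar d$ cross section $\sigma_0(\omega_1+\omega_2)$, and

$$
1-\frac{\omega_1+\theta\omega_2}{\omega_1+\omega_2}
=\left[\Big(2+\frac{35x}{192}\Big)\Big(1+\frac{45}{4x}\Big)\right]^{-1}<\frac18 .\tag{19}
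$$

No choice of Higgs dependence can therefore raise the $|\Delta|$ allowed in this channel by more than 7% above that of the dimension-8 operator.

For the benchmark $\Lambda=600$ GeV, $\xi=-1$ of Ref. [3], both the upper limit and the dimension-8 operator give a $u\bar d$ cutoff of $\sqrt s\simeq2.4$ TeV, about ten times $v$. At high energy the $L=1$ limit becomes

$$
\frac{|1-\xi|}{\Lambda^2}\le96\sqrt{10}\,\pi^3\,\frac{v^2}{s^2}\,[1+O(1/x)].\tag{20}
$$

Two-derivative terms relax this by the factor $\sqrt{364/15}\simeq4.9$, and the factor is attained. They cannot be dropped from a model-independent limit on $\Delta(s)$.

**A ceiling on the mono-$W$ rate:** So far we have bounded $\sigma_1$ from below. We now show that in each partial wave, and whether or not $\Delta$ vanishes,

$$
\sigma^J(\chi\bar\chi W_LZ_L)\ge\frac{x}{12R_L}\,\sigma^J(\chi\bar\chi W_L),\qquad
R_L=\frac{(L+1)(L+3)(2L+1)(2L+5)}{12}.\tag{21}
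$$

The $U(1)$ generated by $Y-T_3$ rotates the phase of $1+w$ and leaves $z$ fixed. In a constant neutral background, the amplitude for a hard $W_L$ is therefore $1+w$ times a function of $|1+w|^2$. Differentiating with respect to $\pi^0$ shows that the amplitude with an extra soft $Z_L$ is $i/v$ times the mono-$W$ amplitude.

Write the $Z_L$ row of $X$ as $\kappa=\sqrt t\,\hat\kappa$, with $\hat\kappa$ a unit vector. The other three rows are $X'(1-\kappa^\dagger\kappa)^{1/2}$, where $X'$ is uniformly distributed over three-body phase space, independently of $\kappa$. The variable $t$ is the squared length of two entries of a random unit vector in $\mathbb C^4$, so its density is $6t(1-t)$.

Put $y=\sqrt{1-t}$ and use a spinor basis with $\hat\kappa=(1,0)$. The first components of the final spinors are then linear in $(y,\sqrt t)$, and the second components are constant. Each bracket has degree at most one in these variables. The amplitude is even in $\sqrt t$, because $Z_L$ has zero helicity.

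At fixed $X'$ and $\hat\kappa$, the amplitude is therefore a polynomial $p(y)$ of degree at most $m=2L$, with soft value $p(1)$. The same holds after projection onto any $J$. The measure is

$$
12y^3(1-y^2)\,dy\ \ge\ 24y^4(1-y)\,dy .
$$

The Jacobi polynomials $P_k^{(1,4)}(2y-1)$ equal $k+1$ at $y=1$. Their squared norm for the weight $y^4(1-y)$ is $(k+1)/[(2k+6)(k+5)]$. Expanding $p$ in them and using the Cauchy–Schwarz inequality gives

$$
|p(1)|^2\le\tfrac12(m+1)(m+2)(m+5)(m+6)\int_0^1|p|^2y^4(1-y)\,dy .\tag{22}
$$

Thus $|p(1)|^2$ is at most $R_L$ times the average of $|p|^2$. Averaging over $X'$ and $\hat\kappa$, and using $\Omega_4/\Omega_3=s/96\pi^2$, proves Eq. (21).

The amplitude has degree at most $L$ in each incoming spinor, so only $1\le J\le L$ occur. Summing Eq. (3) over these waves gives

$$
\sigma(u\bar d\to\chi\bar\chi W_L^+)\le\frac{32\pi^3}{3}\,L(L+2)\,R_L\,\frac{v^2}{s^2}.\tag{23}
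$$

The constant $R_L$ is not optimal. For $L=1$ the amplitude is unique, so $R_L$ may be replaced by $K_2/K_1=15/8$, and the ceiling is $60\pi^3v^2/s^2$. In general the form factor $V_2$ shows that the best constant in Eq. (21) is at least $K_2/K_1\sim L^4/36$, so the growth as $L^4$ is correct.

## *From Truncated EFTs to Renormalizable Models.*

The Wilson coefficient measured at low energy is $\Delta(0)$. For $L>1$ it can differ from $\Delta(s)$, which is a polynomial of degree at most $L-1$. Suppose that unitarity holds for all $s\le E^2$. Equation (9) then bounds the polynomial $s^2\Delta(s)$ by $192\pi^3\sqrt{2K_2}\,v^2$ on this interval.

Markov's inequality states that $|p''|\le\frac13m^2(m^2-1)\max|p|$ on $[-1,1]$ for a polynomial of degree $m$ [16]. Taking $m=L+1$ gives

$$
|\Delta(0)|\le128\pi^3L(L+1)^2(L+2)\sqrt{2K_2}\;\frac{v^2}{E^4}.\tag{24}
$$

This establishes the $v^2/E^4$ suppression at every derivative order without a power counting assumption. We do not claim that this last constant is optimal.

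A renormalizable model generates infinitely many derivative terms. Since $K_2\sim L^8/144$ and Eq. (9) is asymptotically attained, no bound of that form can be uniform in $L$. Convergence of the derivative expansion is enough to recover it, up to logarithms.

Let $A$ be the full $J=1$ amplitude for $\chi\bar\chi W_LZ_L$, including both DM chiralities. By Eq. (14) its soft value is independent of the $g_k$, and we normalize it to $|A(X_0)|=|\Delta|$. Its cross section is $(s/144\pi)(x^2/24)\|A\|^2$, so unitarity gives

$$
\|A\|\le U\equiv192\sqrt2\,\pi^3\,\frac{v^2}{s^2}.\tag{25}
$$

Suppose that the order-$L$ truncation differs from $A$ by at most $\epsilon_L$ everywhere in phase space. Applying Eq. (11) to the truncation, and using the triangle inequality twice, gives

$$
|\Delta|\le\sqrt{K_2}\,(U+\epsilon_L)+\epsilon_L .\tag{26}
$$

If $\epsilon_L\le Br^L$ with $r<1$, choose $L_*=\max\{1,\lceil\ln(B/U)/\ln(1/r)\rceil\}$. Then

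$$
|\Delta|\le\left(2\sqrt{K_2(L_*)}+1\right)U .\tag{27}
$$

At fixed $r$, the size $B$ of the derivative terms enters only through the fourth power of a logarithm.

The $t$-channel scalar model of Ref. [3] meets this hypothesis for any number of mediators, provided all are heavier than $\sqrt s$. Its tree amplitudes contain only heavy propagators. Every momentum invariant is at most $s$ in modulus, so the expansion converges geometrically and uniformly.

## *Conclusion.*

The suppression of $SU(2)_L$-violating DM couplings proposed in Ref. [3] follows from tree-level unitarity for every contact completion of given derivative order. We have found the minimal mono-$W$ rate at each order, the optimal limit on the scalar operator in the charged channel, and the optimal high-energy limit on the vector operator. A longitudinal mono-$W$ signal must be accompanied by a $W_LZ_L$ signal, which restricts its cross section to $O(v^2/s^2)$.

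Optimality here refers to quark–antiquark initial states, and other initial states may lower the constants. Masses and Standard Model couplings have been neglected, which we expect to matter more at large $L$, where the minimizing amplitudes vary rapidly near the soft point. Amplitudes with light mediator poles, including $Z$ exchange [5], are not contact terms and lie outside these results. Within this scope, Eqs. (9) and (23) give validity conditions for mono-$W$ searches that depend on the completion only through its derivative order.
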